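\documentclass[onecolumn]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\spec}{\operatorname{sp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Optimal norm bounds and the spectrum for products of free random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_1,\dots,X_n$ be free random variables, not necessarily identically distributed. For positive $X_i$ with expectation 1, we find the optimal upper and lower bounds on the norm of the symmetric product $Y_n=X_1\circ\dots\circ X_n$, for every $n$ and all values of the variances and norms of the factors. In particular, if $V$ is the sum of the variances and $L$ is the largest norm, then $eV-(e-1)L\le\|Y_n\|\le eV+eL$, and none of the constants can be improved. Optimal bounds on the norm of the usual product $\Pi_n=X_1\cdots X_n$ follow.

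We also determine the whole spectrum of $\Pi_n$ for arbitrary free factors. For identically distributed non-constant factors with $m=E(X)$ and $s^2=E(X^*X)$, the spectral radius equals $s^n+n|m|^{n-1}|s^{-2}E(X^*X^2)-m|+O(n^2|m|^{2n}s^{-n})$. This answers a question of Kargin. If the factors are also invertible, then for large $n$ the spectrum is a single ring.
\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_n$ be bounded free random variables. We study their usual product $\Pi_n=X_1\cdots X_n$ and, when they are positive, their symmetric product $Y_n=X_1\circ(X_2\circ\cdots\circ X_n)$, where $A\circ B=A^{1/2}BA^{1/2}$. We ask how large these operators can be, and where the spectrum of $\Pi_n$ lies.

The first question is a free counterpart of the problem of Furstenberg and Kesten (1960) on products of random matrices. Kargin (2007) considered identically distributed positive factors with expectation 1 and variance $\sigma^2$, and proved that
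\[
\sigma\sqrt n\le\|Y_n\|\le102\,n\|X_1\|.
\]
He derived similar bounds for $\|\Pi_n\|$, and he asked for the true order of $\|Y_n\|$ and for the growth of the spectral radius of $\Pi_n$. Kargin (2008) settled the first problem by showing that $\|Y_n\|/n\to e\sigma^2$ when the distribution is fixed. Arizmendi and Vargas (2012) allowed different distributions. For variances at least $\sigma^2$ and norms at most $L$, they obtained $n\sigma^2\le\|Y_n\|\le26e(n+1)L$, and they removed the factor 26 when all free cumulants are non-negative.

We find the best possible bounds on $\|Y_n\|$ in terms of the individual variances and norms, for each $n$. They imply that
\begin{equation}\label{intro}
eV-(e-1)L\le\|Y_n\|\le eV+eL,
\end{equation}
where $V$ is the sum of the variances and $L$ is the largest norm. Thus the asymptotic formula of Kargin (2008) holds for arbitrary factors, with an optimal error term that does not depend on $n$. We also show that the best constant in place of 102 is $e$.

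The proof uses a variational form of the subordination equations. These equations are a standard tool for locating supports; see Biane (1998), Kargin (2008), and Belinschi, Bercovici and Ho (2024). We combine them with the classical comparison of a distribution with two-point distributions (Karlin and Studden, 1966). The extremality of a two-point distribution in the upper bound can also be deduced from the theorem of Soong (2026) that free multiplicative convolution preserves higher-order convex orders.

The spectral radius requires different methods, because the moments of $\Pi_n$ do not determine it. Haagerup and Larsen (2000) computed the spectrum of $R$-diagonal operators and the spectral radius of a product of two centered free variables. Lehner (2001) studied spectra of free sums by expanding the resolvent in reduced words and applying a version of the inequality of Haagerup (1979). Fang, Hadwin and Ma (2008) treated products of two free $2\times2$ matrices, and Miyagawa (2026) treated polynomials in circular variables.

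We give a necessary and sufficient condition for a number to lie in the spectrum of $\Pi_n$, with no assumption on the factors other than freeness. The proof of sufficiency adapts Lehner's method, written in terms of a non-backtracking operator as in Bordenave and Collins (2019). The main new point is necessity. We show that subordination holds at every non-zero point of the resolvent set, including the points of its bounded components.

As an illustration, take identically distributed, positive, non-constant factors with expectation 1 and moments $m_k$. Then $\Pi_n$ and $Y_n$ have the same moments, but their spectral radii are
\[
r(Y_n)=e(m_2-1)n+O(1),\qquad r(\Pi_n)=m_2^{n/2}+n\Big(\frac{m_3}{m_2}-1\Big)+o(1).
\]
For independent commuting variables, both would be $\|X_1\|^n$. If the factors are invertible, then the spectrum of a long product is a single ring. This resembles the random matrix theorem of Guionnet, Krishnapur and Zeitouni (2011), but here the factors have no rotational invariance.

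Section 2 states the results and Section 3 collects the tools. Sections 4--8 contain the proofs, and Section 9 lists some remaining questions.

\section{Results}

Throughout, $\mathcal A$ is a unital $C^*$-algebra and $E$ is a faithful tracial state on it. Variables are called \emph{free} if the unital $*$-algebras that they generate are free, and \emph{identically distributed} if they have the same $*$-moments. A \emph{constant} is a multiple of the identity. We write $\spec(X)$ for the spectrum, $r(X)$ for the spectral radius, and
\[
\|X\|_2^2=E(X^*X),\qquad\sigma^2(X)=\|X\|_2^2-|E(X)|^2.
\]
If $X\ge0$ and $E(X)=1$, then $\sigma^2(X)\le\|X\|-1$.

\begin{theorem}\label{thm1}
Let $X_1,\dots,X_n$ be free, positive and non-constant, with $E(X_i)=1$. Put $v_i=\sigma^2(X_i)$, $L_i=\|X_i\|$ and $t_i=L_i-v_i/(L_i-1)$. Then
\begin{align*}
\|Y_n\|&\ge\inf_{0<w<1}\frac1w\prod_{i=1}^n\max\{1+v_iw,\,L_iw\},\\
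\|Y_n\|&\le\inf_{0<w<1}\frac1w\prod_{i=1}^n\frac{1+t_iw+\sqrt{(1-t_iw)^2+4v_iw}}{2}.
\end{align*}
For every $n$ and all numbers $0<v_i\le L_i-1$, these two bounds are the infimum and the maximum of $\|Y_n\|$ over all families with the given variances and norms.
\end{theorem}

\begin{theorem}\label{thm2}
Let $X_1,\dots,X_n$ be free and positive, with $E(X_i)=1$. Put $V=\sum\sigma^2(X_i)$ and $L=\max\|X_i\|$. Then\newline
(1) $eV-(e-1)L\le\|Y_n\|\le eV+eL$, and neither coefficient of $L$ can be improved;\newline
(2) for $n\ge2$, $\|Y_n\|\le n^n(n-1)^{1-n}L<enL$, and the factor $n^n(n-1)^{1-n}$ is best possible for each $n$, even for identically distributed variables.
\end{theorem}

\begin{corollary}\label{cor1}
Let $X_1,\dots,X_n$ be any non-zero free variables. Put $Z_i=X_i^*X_i/\|X_i\|_2^2$, $\Gamma=\sum\sigma^2(Z_i)$ and $K=\max\|X_i\|/\|X_i\|_2$. Then Theorems \ref{thm1} and \ref{thm2}, applied to the $Z_i$, give optimal bounds on $\|\Pi_n\|^2/\prod\|X_i\|_2^2$. In particular,
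\[
e\Gamma-(e-1)K^2\le\frac{\|\Pi_n\|^2}{\prod_i\|X_i\|_2^2}\le e\Gamma+eK^2.
\]
\end{corollary}

We turn to the spectrum. Since $E$ is a faithful trace, one-sided inverses are two-sided. Hence $0\in\spec(\Pi_n)$ exactly when some $X_i$ is not invertible, and it remains to consider $\lambda\ne0$.

Given points $x_i\in(\mathbb C\cup\{\infty\})\setminus\spec(X_i)$, let $R_i=(x_i-X_i)^{-1}$, with the convention $R_i=1$ if $x_i=\infty$. Put
\[
p_i=E(X_iR_i),\quad q_i=E(R_i),\quad N_i=\frac{\|X_iR_i\|_2}{\|R_i\|_2},\quad P=\prod_ip_i,\quad Q=\lambda\prod_iq_i.
\]

\begin{definition}
The tuple $(x_1,\dots,x_n)$ is \emph{balanced} for $\lambda$ if $P\ne Q$ and
\[
x_i=\lambda\,\frac{\prod_{k\ne i}q_k}{\prod_{k\ne i}p_k}\qquad\text{for every }i.
\]
\end{definition}

The condition $P\neq Q$ rules out the fraction $0/0$.

\begin{theorem}\label{thm3}
Let $X_1,\dots,X_n$ be free, $n\ge2$ and $\lambda\ne0$. Then $\lambda\notin\spec(\Pi_n)$ if and only if there is a balanced tuple that satisfies one of the following conditions:
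\begin{itemize}
\item[(O)] $|P|<|Q|$ and $\prod_iN_i<|\lambda|$;
\item[(I)] $|P|>|Q|$ and $\prod_iN_i>|\lambda|$;
\item[(M)] $|P|=|Q|$ and $\sum_i\sigma^2(R_i)/\|R_i\|_2^2<1$.
\end{itemize}
In this case the tuple can be chosen so that $E\big(\lambda(\lambda-\Pi_n)^{-1}\big)=Q/(Q-P)$.
\end{theorem}

Each of $p_i$, $q_i$ and $N_i$ involves only one factor. Multiplying $R_i$ by a non-zero number affects neither the definition nor the theorem, and we will use this freely. For example, if two of the factors are centered, then $(\infty,\dots,\infty)$ is balanced and (O) becomes $|\lambda|>\prod\|X_i\|_2$, in agreement with Haagerup and Larsen (2000). The next theorem shows that this value of the spectral radius is nearly exact for long products without any centering.

\begin{theorem}\label{thm4}
For every $K\ge1$ there are $c,D_0>0$ with the following property. If $X_1,\dots,X_n$ are non-zero and free, $\|X_i\|\le K\|X_i\|_2$, and
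\[
D:=\sum_i\frac{\sigma^2(X_i)}{\|X_i\|_2^2}\ge D_0,
\qquad\text{then}\qquad
\bigg|\log\frac{r(\Pi_n)}{\prod_i\|X_i\|_2}\bigg|\le e^{-cD}.
\]
\end{theorem}

Some condition on $D$ is needed, since $X_1$ could be nilpotent and the other factors constant.

\begin{theorem}\label{thm5}
Let $X_1,X_2,\dots$ be free copies of a non-constant variable $X$. Put $m=E(X)$, $s=\|X\|_2$ and $\kappa=s^{-2}E(X^*X^2)-m$. For all large $n$, the unbounded component of $\mathbb C\setminus\spec(\Pi_n)$ is $\{\rho e^{i\phi}:\rho>\rho_n(\phi)\}$, where $\rho_n$ is smooth and, uniformly in $\phi$,
\[
\rho_n(\phi)=s^n+n\re\big(\kappa m^{n-1}e^{-i\phi}\big)+O\big(n^2|m|^{2n}s^{-n}\big).
\]
In particular,
\[
r(\Pi_n)=s^n+n|\kappa||m|^{n-1}+O\big(n^2|m|^{2n}s^{-n}\big).
\]
Moreover:\newline
(1) If $X$ is invertible and $\tilde\rho_n$ is the corresponding function for $X^{-1}$, then for all large $n$,
\[
\spec(\Pi_n)=\{\rho e^{i\phi}:1/\tilde\rho_n(-\phi)\le\rho\le\rho_n(\phi)\}.
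\]
(2) In general, let $s_-\ge0$ be defined by $s_-^{-2}=\lim_{\delta\downarrow0}E\big((X^*X+\delta)^{-1}\big)$. If $a>s_-$, then for all large $n$ the spectrum contains $\{\rho e^{i\phi}:a^n\le\rho\le\rho_n(\phi)\}$.
\end{theorem}

\section{Preliminaries}

For a positive variable $X$ with $E(X)=1$, define the power series
\[
\psi_X(z)=\sum_{k\ge1}E(X^k)z^k,\qquad\eta_X=\frac{\psi_X}{1+\psi_X},\qquad b_X(z)=\frac{\eta_X(z)}z.
\]
Let $X'\ge0$ be the compression of $X$ to the orthogonal complement of the constants in $L^2(\mathcal A,E)$, and let $\xi=X-1$. The Schur complement formula gives
\[
b_X(z)=1+\sum_{k\ge0}\langle X'^k\xi,\xi\rangle z^{k+1}.
\]
Hence all three series have non-negative coefficients. We evaluate them at $z>0$ with values in $[0,\infty]$. Since $1+\psi_X=\sum_{k\geq 0}\eta_X^k$ and $E$ is faithful,
\begin{equation}\label{edge}
z<1/\|X\|\ \Longrightarrow\ \eta_X(z)<1\ \Longrightarrow\ z\le1/\|X\|.
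\end{equation}

The $S$-transform satisfies $S_X(w/(1-w))=\eta_X^{-1}(w)/w$. So the multiplication theorem of Voiculescu (1987) states that, for free positive $X_i$ with expectation 1 and for $w$ near zero,
\begin{equation}\label{voic}
\frac{\eta_{Y_n}^{-1}(w)}w=\prod_{i=1}^n\frac{\eta_{X_i}^{-1}(w)}w.
\end{equation}

We also need the structure of a free product; see Voiculescu, Dykema and Nica (1992). Passing to the GNS representation changes neither norms nor spectra. So we may assume that $\mathcal A$ is the von Neumann algebra generated by the free subalgebras $\mathcal A_i=W^*(X_i)$. A \emph{reduced word} of length $k$ is a product $a_1\cdots a_k$ of centered elements $a_l\in\mathcal A_{i_l}$ with $i_l\ne i_{l+1}$. The space $H=L^2(\mathcal A,E)$ is the orthogonal sum of $\mathbb C1$ and of the closed spans of the words with given index sequences. Each of these spans is the Hilbert tensor product of the corresponding spaces $L^2(\mathcal A_{i_l})\ominus\mathbb C1$. For $y\in H$ we write $E(y)=\langle y,1\rangle$ and $y^\circ=y-E(y)$.

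\section{Proof of Theorem \ref{thm1}}

For $0<w<1$ define
\[
T_X(w)=\inf\{w/z:\ 0<z<1/\|X\|,\ \eta_X(z)\le w\}.
\]

\begin{lemma}\label{variational}
If the $X_i$ are free and positive with expectation 1, then
\[
\|Y_n\|=\inf_{0<w<1}\frac1w\prod_iT_{X_i}(w).
\]
\end{lemma}

\textbf{Proof:} Write $\eta=\eta_{Y_n}$, $\eta_i=\eta_{X_i}$ and $b_i=b_{X_i}$. Define the power series $\omega_i=\eta_i^{-1}\circ\eta$. By (\ref{voic}),
\begin{equation}\label{subord}
\eta(z)=z\prod_kb_k(\omega_k(z)),\qquad\omega_i(z)=z\prod_{k\ne i}b_k(\omega_k(z)).
\end{equation}
Iterate the second system starting from zero. The $l$-th iterate has non-negative coefficients and agrees with $(\omega_i)$ up to order $l$. Thus the $\omega_i$ have non-negative coefficients. Therefore (\ref{subord}) and $\eta=\eta_i\circ\omega_i$ hold in $[0,\infty]$ for all $z>0$.

Let $0<z<1/\|Y_n\|$ and $w=\eta(z)<1$. Then $\eta_i(\omega_i(z))=w$, so $\omega_i(z)\le1/\|X_i\|$ by (\ref{edge}). Hence $T_{X_i}(w)\le w/\omega_i(z)=b_i(\omega_i(z))$, and $w^{-1}\prod T_{X_i}(w)\le1/z$. This shows that the infimum is at most $\|Y_n\|$.

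Conversely, let $0<w<1$, $0<z_i<1/\|X_i\|$ and $\eta_i(z_i)\le w$. Put $z=w^{1-n}\prod z_i$. Since $b_k(z_k)\le w/z_k$, we have $z\prod_{k\ne i}b_k(z_k)\le z_i$. By induction, all the iterates evaluated at $z$ are bounded by $(z_i)$. Hence $\omega_i(z)\le z_i$ and $\eta(z)\le w<1$. By (\ref{edge}), $\|Y_n\|\le1/z=w^{-1}\prod(w/z_i)$. QED.

Fix $0<v\le L-1$. Consider two distributions with expectation 1 and variance $v$: the distribution $\mu^-$ with atoms at $0$ and $1+v$, and the distribution $\mu^+$ with atoms at $1-v/(L-1)$ and $L$. We mark their transforms by the same signs.

If a two-point distribution has expectation 1 and variance $v$, and its atoms add up to $1+t$, then $b(z)=1+vz/(1-tz)$. Substituting $z=w/T$ shows that its function $T(w)$ is the larger root of
\begin{equation}\label{quadratic}
(T-1)(T-tw)=vw.
\end{equation}
For $\mu^-$ we have $t=v$ and $T^-(w)=1+vw$. For $\mu^+$ we have $t=L-v/(L-1)$ and
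\[
T^+(w)=\tfrac12\Big(1+tw+\sqrt{(1-tw)^2+4vw}\Big).
\]

\begin{lemma}\label{comparison}
If $X\ge0$ has expectation 1, variance $v$ and norm $L$, then
\[
\max\{1+vw,\,Lw\}\le T_X(w)\le T^+(w).
\]
\end{lemma}

\textbf{Proof:} Let $0<z<1/L$ and $f(x)=1/(1-zx)$, so that $f'''>0$ on $[0,L]$. Let $g$ be the quadratic polynomial that agrees with $f$ at $L$ and is tangent to $f$ at the other atom of $\mu^+$. The remainder formula for Hermite interpolation gives $f\le g$ on $[0,L]$. Therefore
\[
Ef(X)\le Eg(X)=\int g\,d\mu^+=\int f\,d\mu^+.
\]
The quadratic that agrees with $f$ at $0$ and is tangent at $1+v$ lies below $f$, so $Ef(X)\ge\int f\,d\mu^-$. Thus $\eta^-\le\eta_X\le\eta^+$ on $(0,1/L)$. The claim now follows from the definition of $T_X$. QED.

Lemmas \ref{variational} and \ref{comparison} give both bounds of the theorem. The upper bound is attained when each $X_i$ has the distribution $\mu_i^+$.

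For the lower bound, let $X_i$ have the distribution $(1-\varepsilon)\mu_i^-+\varepsilon\mu_i^+$, which has the required expectation, variance and norm. If $z<\min\{w/(1+v_iw),1/L_i\}$, then $\eta_{X_i}(z)\to\eta_i^-(z)<w$ as $\varepsilon\to0$. Hence $T_{X_i}(w)\to\max\{1+v_iw,L_iw\}$ for every $w$. By Lemma \ref{variational}, $\|Y_n\|$ tends to the lower bound. This proves Theorem \ref{thm1}.

\section{Proof of Theorem \ref{thm2}}

Constant factors have $T_X\equiv1$ and can be ignored, and the case $L=1$ is trivial. We keep the notation of Theorem \ref{thm1}.

Consider first the upper bound in (1). If $w<1/L$, then (\ref{quadratic}) gives $T_i^+(w)\le1+v_iw/(1-Lw)$. Substituting $w=1/(y+L)$, we obtain
\begin{equation}\label{VL}
\|Y_n\|\le\min_{y>0}\,(y+L)e^{V/y}\le e(V+L).
\end{equation}

To see that this is sharp, fix $V>0$ and $L>1$, and take $n$ copies of $\mu^+$ with $v=V/n$. By (\ref{quadratic}), $T^+(w)^n\to\exp(Vw/(1-Lw))$ uniformly on $(0,w_0]$, for each $w_0<1/L$. For $w\ge w_0$ we have $w^{-1}T^+(w)^n\ge T^+(w_0)^n$, and the limit of the right side is arbitrarily large if $w_0$ is close to $1/L$. So $\|Y_n\|$ converges to the minimum in (\ref{VL}). The minimizer satisfies $y^2=V(y+L)$, and hence $y/V\to1$ as $V\to\infty$. Since $ye^{V/y}\ge eV$, the minimum is at least $eV+Le^{V/y}=eV+eL+o(1)$.

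For the lower bound in (1), put $a=L-1$ and $\nu=V/a$. If $\nu\le1$, Theorem \ref{thm1} gives $\|Y_n\|\ge L>eV-(e-1)a$. Suppose $\nu>1$. Since $v_i\le a$, concavity of the logarithm gives $\prod(1+v_iw)\ge(1+aw)^\nu$. Therefore
\begin{equation}\label{lower}
\|Y_n\|\ge\min_{w>0}\frac{(1+aw)^\nu}w=af(\nu),\qquad f(\nu)=\frac{\nu^\nu}{(\nu-1)^{\nu-1}}.
\end{equation}
By Jensen's inequality,
\[
f'(\nu)=e\cdot\exp\Big(\int_{\nu-1}^\nu\log x\,dx\Big)\int_{\nu-1}^\nu\frac{dx}x\ge e.
\]
As $f(1+)=1$, we get $\|Y_n\|\ge a(1+e(\nu-1))=eV-(e-1)a$. For sharpness, take $n=1$ and the distribution $\mu^-$ with $v=L-1$. Then $\|Y_1\|=L$ and $V=L-1$, and we let $L\to\infty$.

For (2), evaluate the difference of the two sides of (\ref{quadratic}) for $\mu_i^+$ at $T=1$ and at $T=1+(L_i-1)w$. The values are $-v_iw<0$ and $w(1-w)(L_i-1-v_i)\ge0$. Hence $T_i^+(w)\le1+Lw$. The choice $w=1/((n-1)L)$ gives $\|Y_n\|\le f(n)L$. For $n$ copies of $\mu^-$ with $v=L-1$, (\ref{lower}) gives $\|Y_n\|\ge f(n)(L-1)$, so the factor $f(n)$ cannot be decreased. This proves Theorem \ref{thm2}.

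\textbf{Proof of Corollary \ref{cor1}:} We argue as in Kargin (2007). By traciality, $\Pi_n^*\Pi_n$ has the same moments as the product of the free variables $\Pi_{n-1}^*\Pi_{n-1}$ and $X_nX_n^*$, and $X_nX_n^*$ has the same moments as $X_n^*X_n$. By induction,
\[
\|\Pi_n\|^2=\|Z_1\circ\dots\circ Z_n\|\prod_i\|X_i\|_2^2.
\]
Every family of positive $Z_i$ with expectation 1 arises from $X_i=Z_i^{1/2}$, so the bounds remain optimal. QED.

\section{Proof of Theorem \ref{thm3}}

Dividing $X_1$ and $x_1$ by $\lambda$, we may assume that $\lambda=1$. Indices are taken modulo $n$, and $\mathbf e_j$ is the $j$-th coordinate column. Define $\Lambda\in M_n(\mathcal A)$ by
\[
(\Lambda y)_i=y_{i-1}-X_iy_i.
\]
Elimination shows that $\Lambda$ is invertible if and only if $1-\Pi_n$ is. In that case the $n$-th coordinate of $\Lambda^{-1}\mathbf e_1$ is $(1-\Pi_n)^{-1}$.

We begin with an algebraic identity. For any numbers $p_i,q_i$, put
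\[
\alpha_i=\prod_{k\ne i}q_k,\qquad\beta_i=\prod_{k\ne i}p_k,\qquad\Delta=Q-P=\alpha_iq_i-\beta_ip_i.
\]
Let $(i,j)$ denote the set of indices met strictly between $i$ and $j$ when moving forward around the cycle. Define scalar matrices $J$ and $M$ by
\[
(Jy)_i=q_iy_{i-1}-p_iy_i,\qquad M_{ii}=0,\qquad M_{ij}=\prod_{k\in(i,j)}p_k\prod_{k\in(j,i)}q_k\quad(i\ne j).
\]
Then $\det J=(-1)^{n-1}\Delta$. If neither $j$ nor $j+1$ equals $i$, then $M_{i,j+1}q_{j+1}=M_{ij}p_j$. So the sum defining $MJ$ telescopes:
\begin{equation}\label{MJ}
(MJy)_i=\alpha_iy_i-\beta_iy_{i-1}.
\end{equation}
Consequently, for a diagonal matrix $\mathbf d=\operatorname{diag}(d_i)$ with entries in $\mathcal A$,
\begin{equation}\label{factor}
\big((1-\mathbf dM)Jy\big)_i=(q_i+\beta_id_i)y_{i-1}-(p_i+\alpha_id_i)y_i.
\end{equation}
If the $d_i$ are numbers, taking determinants gives
\begin{equation}\label{det}
\Delta\det(1-\mathbf dM)=\prod_i(q_i+\beta_id_i)-\prod_i(p_i+\alpha_id_i).
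\end{equation}

Now suppose that $p_i,q_i$ come from a balanced tuple. Then $(\alpha_i-\beta_iX_i)R_i$ is constant, so $\alpha_iR_i^\circ=\beta_i(X_iR_i)^\circ$. Since $(\alpha_i,\beta_i)\ne(0,0)$, there is a centered $d_i\in\mathcal A_i$ such that
\[
R_i=q_i+\beta_id_i,\qquad X_iR_i=p_i+\alpha_id_i.
\]
With $\mathbf R=\operatorname{diag}(R_i)$, identity (\ref{factor}) becomes
\begin{equation}\label{RL}
\mathbf R\Lambda=(1-\mathbf dM)J,
\end{equation}
and $\mathbf R$ and $J$ are invertible. Define the non-negative matrix
\[
B_{ij}=\|d_i\|_2^2\,|M_{ij}|^2.
\]

\begin{lemma}\label{perron}
For a balanced tuple, $r(B)<1$ if and only if one of (O), (I), (M) holds.
\end{lemma}

\textbf{Proof:} By the Perron--Frobenius theorem, $r(B)<1$ if and only if $\det(1-tB)>0$ for all $t\in[0,1]$. Apply (\ref{det}) to the numbers $|p_i|^2$, $|q_i|^2$ and $t\|d_i\|_2^2$. This gives
\begin{equation}\label{det2}
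(|Q|^2-|P|^2)\det(1-tB)=\prod_if_i(t)-\prod_ig_i(t),
\end{equation}
where
\[
f_i(t)=|q_i|^2+t|\beta_i|^2\|d_i\|_2^2,\qquad g_i(t)=|p_i|^2+t|\alpha_i|^2\|d_i\|_2^2.
\]
Note that $f_i(1)=\|R_i\|_2^2$, $g_i(1)=\|X_iR_i\|_2^2$ and $g_i'f_i-g_if_i'=(|Q|^2-|P|^2)\|d_i\|_2^2$.

If $|P|<|Q|$, then $f_i>0$ and $g_i/f_i$ is non-decreasing. So the determinant is positive on $[0,1]$ exactly when $\prod g_i(1)/f_i(1)<1$, which is (O). If $|P|>|Q|$, the same argument with $f_i/g_i$ gives (I).

If $|P|=|Q|$, then all $p_i$ and $q_i$ are non-zero, because $P\ne Q$. The right side of (\ref{det2}) equals $|Q|^2\varphi(|P|^2)-|P|^2\varphi(|Q|^2)$, where $\varphi(y)=\prod(1+yt\|d_i\|_2^2/|p_iq_i|^2)$. Perturb the number $|p_1|$ in this identity, divide by $|Q|^2-|P|^2$, and pass to the limit. With $u_i=\sigma^2(R_i)/|q_i|^2$, the result is
\[
\det(1-tB)=\varphi(|P|^2)-|P|^2\varphi'(|P|^2)=\prod_i(1+tu_i)\Big(1-\sum_i\frac{tu_i}{1+tu_i}\Big).
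\]
This is positive on $[0,1]$ exactly when (M) holds. QED.

\begin{lemma}\label{sufficient}
If a balanced tuple has $r(B)<1$, then $\Lambda$ is invertible.
\end{lemma}

\textbf{Proof:} Let $F_i$ be the projection of $H$ onto the closed span of the reduced words that begin in $\mathcal A_i$. These projections are mutually orthogonal. Write $d_i=c_i+a_i$, where $c_i=d_i(1-F_i)$ and $a_i=d_iF_i$. Let $\mathbf c$ and $\mathbf a$ be the corresponding diagonal matrices.

The operator $c_i$ places the letter $d_i$ in front of a word. So its range lies in $F_iH$, and $c_i^*c_j=\delta_{ij}\|d_i\|_2^2(1-F_i)$. It follows that $a_ic_j=0$ for $i\ne j$. Since $M_{ii}=0$, we get $\mathbf aM\mathbf c=0$, and hence
\[
1-\mathbf dM=(1-\mathbf aM)(1-\mathbf cM).
\]

An entry of $(\mathbf cM)^k$ is a linear combination of products $c_{i_1}\cdots c_{i_k}$ with $i_l\ne i_{l+1}$, and these products have mutually orthogonal ranges. Therefore
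\[
\big\|\big((\mathbf cM)^k\big)_{ij}\big\|^2\le(B^k)_{ij},
\]
and $r(\mathbf cM)<1$.

Next, put $\tilde a_j=(1-F_j)d_j$. For $i\ne j$ we have $a_ia_j=d_iF_id_j=a_i\tilde a_j$. Thus $(\mathbf aM)^{k+1}=\mathbf aM(\tilde{\mathbf a}M)^k$. The operator $\tilde a_j^*$ is $c_j$ with $d_j$ replaced by $d_j^*$, and $\|d_j^*\|_2=\|d_j\|_2$. So the entries of $(\tilde{\mathbf a}M)^k$ satisfy the same bound, and $r(\mathbf aM)<1$.

Hence $1-\mathbf dM$ is invertible, and so is $\Lambda$ by (\ref{RL}). QED.

For the converse we have to construct the points $x_j$. Let $H_j$ be the closed span of $1$ and of the reduced words that do not end in $\mathcal A_j$.

\begin{lemma}\label{slices}
Suppose that $\Lambda$ is invertible. For each $j$ there is a vector $y^{(j)}\in H_j^n$ such that, with $\alpha'_j=E(y^{(j)}_{j-1})$ and $\beta'_j=E(y^{(j)}_j)$, the operator $\alpha'_j-\beta'_jX_j$ is invertible and
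\[
\Lambda y^{(j)}=\mathbf e_j(\alpha'_j-\beta'_jX_j).
\]
\end{lemma}

\textbf{Proof:} Multiplication identifies $H_j\otimes L^2(\mathcal A_j)$ with $H$. For $k\ne j$, the operator $X_k$ preserves $H_j$ and acts as $X_k\otimes1$. The operator $X_j$ preserves $H_j^\circ=H_j\ominus\mathbb C1$ and acts as $X_j\otimes1$ on $H_j^\circ\otimes L^2(\mathcal A_j)$. It also preserves the complementary subspace $L^2(\mathcal A_j)$. The projection $E_j$ onto that subspace is the conditional expectation onto $\mathcal A_j$.

Define
\begin{align*}
\mathcal N&=\{y\in H_j^n:\ y_{k-1}=X_ky_k\text{ for }k\ne j,\ \ y_{j-1}^\circ=X_jy_j^\circ\},\\
W&=\{(E(y_{j-1}),E(y_j)):y\in\mathcal N\}\subset\mathbb C^2.
\end{align*}
If $y\in\mathcal N$ gives the pair $(\alpha',\beta')\in W$, then $\Lambda y=\mathbf e_j(\alpha'-\beta'X_j)$.

We claim that $W\ne\mathbb C^2$. Otherwise, choose $y',y''\in\mathcal N$ that give the pairs $(1,0)$ and $(0,1)$. Then $\Lambda y'=\mathbf e_j$ and $\Lambda y''=-\mathbf e_jX_j$, so $\Lambda(y'X_j+y'')=0$. But $E_j(y'_jX_j+y''_j)=1$, which contradicts the injectivity of $\Lambda$ on $H^n$.

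Now let $g=\Lambda^{-1}\mathbf e_j\in\mathcal A^n$. Expand $g=\sum_\nu y^\nu\otimes f_\nu$, where $(f_\nu)$ is an orthonormal basis of $L^2(\mathcal A_j)$ and $y^\nu\in H_j^n$. By the first paragraph, the equation $\Lambda g=\mathbf e_j$ implies that every $y^\nu$ belongs to $\mathcal N$, and that
\[
E_jg_{j-1}-X_jE_jg_j=1.
\]
Since $E_jg_k=\sum_\nu E(y_k^\nu)f_\nu$, we see that $W\ne\{0\}$. So $W$ is a line, spanned by some pair $(\alpha'_j,\beta'_j)$, and
\[
(E_jg_{j-1},E_jg_j)=(\alpha'_jh,\beta'_jh)
\]
for some $h\in L^2(\mathcal A_j)$. The left side consists of bounded operators, so $h\in\mathcal A_j$. We have $(\alpha'_j-\beta'_jX_j)h=1$, and therefore $\alpha'_j-\beta'_jX_j$ is invertible. Take for $y^{(j)}$ an element of $\mathcal N$ that gives the pair $(\alpha'_j,\beta'_j)$. QED.

\begin{lemma}\label{necessary}
If $\Lambda$ is invertible, then the points $x_j=\alpha'_j/\beta'_j$ form a balanced tuple with $r(B)<1$, and $E\big((1-\Pi_n)^{-1}\big)=Q/\Delta$.
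\end{lemma}

\textbf{Proof:} Normalize $R_j=(\alpha'_j-\beta'_jX_j)^{-1}$, and define $p_j,q_j,J,M$ accordingly. Then $\mathbf R\Lambda y^{(j)}=\mathbf e_j$. Thus the $j$-th column of $G=(\mathbf R\Lambda)^{-1}$ is $y^{(j)}$, which has entries in $H_j$. The $j$-th row of $\mathbf R\Lambda$ has entries in $\mathcal A_j$.

For $y\in H_j$ and $f\in\mathcal A_j$ we have $E(yf)=E(y)E(f)$. So taking expectations of the entries in $G\mathbf R\Lambda=1$ gives $E(G)J=1$. In particular, $\Delta\ne0$. Apply (\ref{MJ}) with $i=j$ to the vector $E(y^{(j)})=J^{-1}\mathbf e_j$. We get
\[
0=M_{jj}=\alpha_j\beta'_j-\beta_j\alpha'_j.
\]
Hence the tuple is balanced.

By (\ref{RL}), $G=J^{-1}+G\mathbf dM$. Right multiplication by $d_j$ increases the length of every word in $H_j$ by exactly one. By induction on $k$, the component of $G$ that consists of words of length $k$ is $J^{-1}(\mathbf dM)^k$. These components are orthogonal, and the entries of $G$ belong to $H$. Therefore
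\[
\sum_k\sum_{i,j}(B^k)_{ij}=\sum_k\sum_{i,j}\big\|\big((\mathbf dM)^k\big)_{ij}\big\|_2^2<\infty,
\]
which means that $r(B)<1$.

Finally, $\alpha'_1q_1-\beta'_1p_1=1$ gives $(\alpha'_1,\beta'_1)=(\alpha_1,\beta_1)/\Delta$. Since $\Lambda^{-1}\mathbf e_1=y^{(1)}R_1$, we obtain $E\big((1-\Pi_n)^{-1}\big)=\alpha'_1q_1=Q/\Delta$. QED.

Lemmas \ref{perron}, \ref{sufficient} and \ref{necessary} prove Theorem \ref{thm3}.

\section{Proof of Theorem \ref{thm4}}

In this section we normalize $\|X_i\|_2=1$. Then $\|X_i\|\le K$ and $D=\sum\sigma_i^2$, where $\sigma_i=\sigma(X_i)\le1$. Call $\lambda\ne0$ \emph{outer} if it has a balanced tuple that satisfies (O), and \emph{inner} if it has one that satisfies (I). Put
\[
\varepsilon=\exp\Big(-\frac{D-1}{90K^2}\Big).
\]

\begin{lemma}\label{localize}
Suppose that $D\ge36K^2$ and $\varepsilon\le1/(4K)$. Then no balanced tuple satisfies (M). Condition (O) implies $|1/x_i|\le4\varepsilon$ for all $i$, and condition (I) implies $|x_i|\le K\varepsilon$ for all $i$. Every non-zero point of the unbounded component of $\mathbb C\setminus\spec(\Pi_n)$ is outer.
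\end{lemma}

\textbf{Proof:} Put $a_i=\sigma_i^2/(9K^2)$, so that $a_i\le1/9$ and $\sum a_i\ge4$. We first show that
\begin{equation}\label{dichotomy}
\sigma^2(X_iR_i)\ge a_i|p_i|^2\quad\text{or}\quad\sigma^2(R_i)\ge a_i|q_i|^2.
\end{equation}
If both inequalities fail, then $|p_i|\le\|R_i\|_2\le\sqrt2|q_i|$. The identity $q_iX_i-p_i=(X_iR_i)^\circ-X_iR_i^\circ$ then gives
\[
|q_i|\sigma_i\le\sigma(X_iR_i)+K\sigma(R_i)<\sqrt{a_i}\,(\sqrt2+K)|q_i|\le|q_i|\sigma_i,
\]
which is impossible.

Consider a balanced tuple with $|P|\le|Q|$. Then all $q_i$ are non-zero. Put $t=|P/Q|^2$ and $h_i=(1+a_i)/(1+ta_i)$. If $p_i\ne0$, let $u_i=\sigma^2(X_iR_i)/|p_i|^2$. Since $R_i^\circ=x_i^{-1}(X_iR_i)^\circ$, the formula for $x_i$ gives $\sigma^2(R_i)/|q_i|^2=tu_i$. By (\ref{dichotomy}), $u_i\ge a_i$. Hence $N_i^2=|p_i/q_i|^2(1+u_i)/(1+tu_i)$ satisfies
\begin{equation}\label{gain}
N_i^2\ge|p_i/q_i|^2h_i.
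\end{equation}
This inequality is trivial if $p_i=0$.

If $t=1$, then the sum in (M) equals $\sum u_i/(1+u_i)\ge\sum a_i/2\ge2$. So (M) fails.

Suppose that (O) holds. Then (\ref{gain}) gives $t\prod h_i<1$. Since $h_i\ge1+(1-t)a_i/2$, we get $t(3-2t)<1$, and so $t<1/2$. It follows that $h_i\ge1+a_i/4\ge e^{a_i/5}$. Put $\omega_i=1/x_i$. Using (\ref{gain}) and (O) again,
\[
|\omega_i|^2N_i^2=\frac{N_i^2}{|\lambda|^2}\prod_{k\ne i}\Big|\frac{p_k}{q_k}\Big|^2\le\prod_{k\ne i}h_k^{-1}\le\varepsilon^2.
\]
Normalize $R_i=(1-\omega_iX_i)^{-1}$. The last inequality says that $\|R_i-1\|_2\le\varepsilon\|R_i\|_2$, and hence $\|R_i-1\|_2\le2\varepsilon$. From $\omega_iX_i=(1-\omega_iX_i)(R_i-1)$ we obtain $|\omega_i|\le2\varepsilon(1+K|\omega_i|)$. Therefore $|\omega_i|\le4\varepsilon$.

Suppose that (I) holds. Statement (\ref{dichotomy}) is symmetric in $R_i$ and $X_iR_i$. So we can repeat the argument with their roles exchanged and with $t=|Q/P|^2$. It gives $N_i^{-2}\ge|q_i/p_i|^2h_i$, and then $|x_i|/N_i\le\varepsilon$. Since $N_i\le K$, we get $|x_i|\le K\varepsilon$.

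Finally, for the tuple provided by the last sentence of Theorem \ref{thm3},
\[
\re E\big(\lambda(\lambda-\Pi_n)^{-1}\big)-\frac12=\frac{|Q|^2-|P|^2}{2|Q-P|^2}.
\]
The left side is continuous on the resolvent set and tends to $1/2$ at infinity. It does not vanish for $\lambda\ne0$, because (M) is excluded. So it is positive on the unbounded component with zero removed, and (O) holds there. QED.

For $|\omega|\le1/(4K)$ put $R=(1-\omega X_i)^{-1}$ and
\[
\tau_i(\omega)=\frac{E(X_iR)}{E(R)},\qquad N_i(\omega)=\frac{\|X_iR\|_2}{\|R\|_2}.
\]

\begin{lemma}\label{small}
With $m_i=E(X_i)$, we have
\[
|\tau_i(\omega)-m_i|\le3\sigma_i^2|\omega|,\qquad|N_i(\omega)^2-1|\le24K\sigma_i^2|\omega|.
\]
\end{lemma}

\textbf{Proof:} We have $\|R\|\le4/3$ and $\|R\|_2\ge|E(R)|\ge2/3$. The identity
\[
R-(1-\omega m_i)^{-1}=\omega(1-\omega m_i)^{-1}R(X_i-m_i)
\]
gives $\sigma(R)\le2|\omega|\sigma_i$. Next,
\[
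\tau_i-m_i=\frac{E\big((X_i-m_i)R^\circ\big)}{E(R)},\qquad N_i^2-1=\frac{E\big((X_i^*X_i-1)(RR^*)^\circ\big)}{\|R\|_2^2}.
\]
Apply the Cauchy--Schwarz inequality and the bound $\sigma(Z^*Z)\le2\|Z\|\sigma(Z)$. The latter follows from $Z^*Z-|E(Z)|^2=Z^*Z^\circ+E(Z)(Z^\circ)^*$. QED.

Now let $D$ be sufficiently large in terms of $K$, and put $\delta=e^{-(D-1)/4}$. Since $|m_i|\le1-\sigma_i^2/2$, Lemma \ref{small} gives $|\tau_i(\omega)|\le e^{-\sigma_i^2/4}$ for $|\omega|\le\delta$. Therefore, if $|\lambda|\ge1$, the map
\begin{equation}\label{map}
(\omega_i)_i\longmapsto\Big(\lambda^{-1}\prod_{k\ne i}\tau_k(\omega_k)\Big)_i
\end{equation}
sends the closed polydisc of radius $\delta$ into itself. By Brouwer's theorem it has a fixed point. The points $x_i=1/\omega_i$ form a balanced tuple with $|P|<|Q|$ and $\prod N_i\le e^{12K\delta D}$. By Theorem \ref{thm3},
\[
r(\Pi_n)\le e^{12K\delta D}.
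\]

In the other direction, every $\lambda$ with $|\lambda|>r(\Pi_n)$ is outer by Lemma \ref{localize}. So $|\lambda|>\prod N_i(\omega_i)$ for some $|\omega_i|\le4\varepsilon$. By Lemma \ref{small} and the inequality $1-y\ge e^{-2y}$ for $0\le y\le1/2$,
\[
r(\Pi_n)\ge e^{-96K\varepsilon D}.
\]
Both $\delta$ and $\varepsilon$ are exponentially small in $D$, and Theorem \ref{thm4} follows.

\section{Proof of Theorem \ref{thm5}}

The statement is invariant under scaling, so assume that $s=1$. Then $|m|<1$ and $D=n\sigma^2(X)\to\infty$. Thus Lemma \ref{localize} applies for large $n$, and $\varepsilon\to0$. The functions $\tau_i=\tau$ and $N_i=N$ do not depend on $i$. Expanding $R=1+\omega X+O(|\omega|^2)$, we find
\begin{equation}\label{taylor}
\tau(\omega)=m+O(|\omega|),\qquad\log N(\omega)=\re(\kappa\omega)+O(|\omega|^2).
\end{equation}

\begin{lemma}\label{outer}
For large $n$, the set of outer points is $\{\rho e^{i\phi}:\rho>\rho_n(\phi)\}$, where $\rho_n$ is smooth and
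\[
\rho_n(\phi)=1+n\re(\kappa m^{n-1}e^{-i\phi})+O(n^2|m|^{2n}).
\]
\end{lemma}

\textbf{Proof:} Fix a small $\delta>0$ and numbers $0<\theta_1<\theta_2<1$ such that $|\tau|\le\theta_1$ and $N>\theta_2$ on the disc $|\omega|\le\delta$. By Lemma \ref{localize}, a balanced tuple that satisfies (O) gives a fixed point of (\ref{map}) in the polydisc of radius $\delta$. Then (O) forces $|\lambda|>\theta_2^n$.

For $|\lambda|\ge\theta_2^n$ and large $n$, the map (\ref{map}) sends this polydisc into itself, and its Lipschitz constant in the maximum norm is $O(n(\theta_1/\theta_2)^n)$. So it has exactly one fixed point. By symmetry, all coordinates of the fixed point are equal. Their common value $\omega(\lambda)$ is analytic and satisfies
\[
\omega=\frac{\tau(\omega)^{n-1}}\lambda,\qquad\lambda\omega'(\lambda)=\frac{-\omega}{1-(n-1)\tau(\omega)^{n-2}\tau'(\omega)/\lambda}.
\]
Both $\omega$ and $\lambda\omega'$ are exponentially small in $n$, uniformly in $\lambda$. Also $|P/Q|=|\omega\tau(\omega)|<1$. Hence $\lambda$ is outer if and only if $|\lambda|\ge\theta_2^n$ and
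\[
\Phi(\lambda):=\log|\lambda|-n\log N(\omega(\lambda))>0.
\]
The function $\Phi$ is negative for $|\lambda|=\theta_2^n$. Along every ray, its derivative with respect to $\log|\lambda|$ is at least $1/2$. So it has exactly one zero $\rho_n(\phi)e^{i\phi}$ on each ray, and $\rho_n$ is smooth by the implicit function theorem.

If $m=0$, then $\omega=0$ and $\rho_n=1$. Suppose that $m\ne0$. At the zero of $\Phi$ we have $\log\rho_n=O(n|\omega|)=o(1)$ and $\tau(\omega)^{n-1}=m^{n-1}(1+O(n|\omega|))$. Hence $\omega=O(|m|^n)$, and then
\[
\omega=m^{n-1}e^{-i\phi}\big(1+O(n|m|^n)\big).
\]
Substituting this into $\log\rho_n=n\log N(\omega)$ and using (\ref{taylor}) gives the expansion. QED.

The set of outer points is connected and unbounded, and it lies in the resolvent set. By the last claim of Lemma \ref{localize}, it is the whole unbounded component. In particular $r(\Pi_n)=\max_\phi\rho_n(\phi)$, which gives the formula for the spectral radius. Since (M) is excluded, all other non-zero points of the resolvent set are inner.

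Suppose that $X$ is invertible. The resolvent of $X^{-1}$ at $1/x$ is a non-zero multiple of $X$ times the resolvent of $X$ at $x$. So the substitution of $X^{-1}$, $1/x_i$ and $1/\lambda$ for $X$, $x_i$ and $\lambda$ exchanges $p_i$ with $q_i$, up to a common factor, and replaces $N_i$ with $1/N_i$. Thus $\lambda$ is inner for $X$ if and only if $1/\lambda$ is outer for $X^{-1}$. This proves (1).

For (2), let $R=(x-X)^{-1}$, and let $x\to0$ outside $\spec(X)$. For each $\delta>0$,
\[
\|R\|_2^2\ge E\big((|x-X|^2+\delta)^{-1}\big)\longrightarrow E\big((X^*X+\delta)^{-1}\big).
\]
Since $XR=xR-1$, it follows that
\[
\limsup\frac{\|XR\|_2}{\|R\|_2}\le\limsup\Big(|x|+\frac1{\|R\|_2}\Big)\le s_-.
\]
By Lemma \ref{localize}, for large $n$ every inner point therefore satisfies $|\lambda|<\prod N_i<a^n$. The points with $a^n\le\rho\le\rho_n(\phi)$ are neither inner nor outer, so they belong to the spectrum. This proves Theorem \ref{thm5}.

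\section{Concluding Remarks}

We have found the optimal bounds on $\|Y_n\|$ and $\|\Pi_n\|$, and we have described the spectrum of $\Pi_n$ for arbitrary free factors. For identically distributed non-constant factors, the spectral radius of $\Pi_n$ is asymptotic to $\|X\|_2^n$. By Corollary \ref{cor1}, the norm is asymptotically larger by the factor $\gamma\sqrt{en}$, provided that $\gamma=\sigma(X^*X)/\|X\|_2^2$ is positive.

Two related questions are not treated here. One is the computation of the Brown measure of $\Pi_n$ on the set described in Theorem \ref{thm3}. The other is whether the eigenvalues of products of large random matrices, each independently conjugated by a Haar unitary, fill this set.

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Arizmendi, O. and C. Vargas (2012). Products of free random variables and $k$-divisible non-crossing partitions. \emph{Electron. Commun. Probab.} 17. arXiv:1201.5825.
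\item Belinschi, S., H. Bercovici and C.-W. Ho (2024). On the support of free convolutions. arXiv:2408.06573.
\item Biane, P. (1998). Processes with free increments. \emph{Math. Z.} 227, 143--174.
\item Bordenave, C. and B. Collins (2019). Eigenvalues of random lifts and polynomials of random permutation matrices. \emph{Ann. of Math.} 190, 811--875.
\item Fang, J., D. Hadwin and X. Ma (2008). On spectra and Brown's spectral measures of elements in free products of matrix algebras. \emph{Math. Scand.} 103, 77--96.
\item Furstenberg, H. and H. Kesten (1960). Products of random matrices. \emph{Ann. Math. Statist.} 31, 457--469.
\item Guionnet, A., M. Krishnapur and O. Zeitouni (2011). The single ring theorem. \emph{Ann. of Math.} 174, 1189--1217.
\item Haagerup, U. (1979). An example of a non nuclear $C^*$-algebra, which has the metric approximation property. \emph{Invent. Math.} 50, 279--293.
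\item Haagerup, U. and F. Larsen (2000). Brown's spectral distribution measure for $R$-diagonal elements in finite von Neumann algebras. \emph{J. Funct. Anal.} 176, 331--367.
\item Kargin, V. (2007). The norm of products of free random variables. \emph{Probab. Theory Related Fields} 139, 397--413.
\item Kargin, V. (2008). On asymptotic growth of the support of free multiplicative convolutions. \emph{Electron. Commun. Probab.} 13, 415--421.
\item Karlin, S. and W. J. Studden (1966). \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience.
\item Lehner, F. (2001). On the computation of spectra in free probability. \emph{J. Funct. Anal.} 183, 451--471.
\item Miyagawa, A. (2026). The spectra of polynomials in free (semi)circular operators. arXiv:2603.19528.
\item Soong, C.-X. (2026). Higher-order convex orders under free multiplicative convolution. arXiv:2610.29258.
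\item Voiculescu, D. (1987). Multiplication of certain non-commuting random variables. \emph{J. Operator Theory} 18, 223--235.
\item Voiculescu, D., K. Dykema and A. Nica (1992). \emph{Free Random Variables}. CRM Monograph Series 1, American Mathematical Society.
\end{list}

\end{document}
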